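\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Lp}[1]{\lVert#1\rVert_{L_p}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\ddim}{ddim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\E}{\mathbb{E}}

\title{A Short Proof of Dimension Reduction for Min-Sum \texorpdfstring{$k$}{k}-Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In min-sum $k$-clustering, $n$ points are split into $k$ clusters, and the cost is the sum of all distances between points that share a cluster. Dallal and Krauthgamer recently proved that for a Euclidean input of doubling dimension $\ddim$, a Gaussian random map into dimension $O(\varepsilon^{-2}(\ddim\cdot\log(1/\varepsilon)+\log k+\log\log n))$ preserves the cost of all $k$-partitions within factor $1\pm\varepsilon$.

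We give a short and elementary proof of this theorem, whose only external ingredient is the tail bound for a $\chi^2$ variable. It bounds a single sum over all pairs of input points, and this sum does not depend on the partition. The proof also removes the factor $\log(1/\varepsilon)$, giving target dimension $O(\varepsilon^{-2}(\ddim+\log k+\log\log n))$. For inputs of aspect ratio $\Delta$, a few more lines give target dimension $O(\varepsilon^{-2}\log(2k\Delta))$.
\end{abstract}

\section{Introduction}

A clustering objective measures how well a partition of a dataset keeps similar points together. The min-sum objective does so without reference to centers, by paying for every pair of points placed in the same cluster. Formally, the input is a set $X\subseteq\R^d$ of $n\ge2$ points, and a $k$-partition $\calP=\{P_1,\ldots,P_k\}$ of $X$ has cost
\[
  \cost(\calP)=\sum_{i=1}^k\cost(P_i),
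  \qquad\text{where}\qquad
  \cost(P_i)=\sum_{x,y\in P_i}\norm{x-y}.
\]
Sums range over ordered pairs, and $\OPT$ denotes the minimum cost of a $k$-partition. For a map $f:\R^d\to\R^t$, we write $\cost(f(\calP))$ for the same sum with $\norm{f(x)-f(y)}$ in place of $\norm{x-y}$.

Two parameters of the input will appear in the bounds. The \emph{doubling dimension} $\ddim(X)$ is the least $D\ge1$ for which $2^D$ balls of radius $r/2$ always suffice to cover a ball of radius $r$ in the metric space $X$~\cite{GKL03}. The \emph{aspect ratio} of $X$ is its diameter divided by the smallest distance between two of its points.

\paragraph{Dimension reduction.}
A \emph{Gaussian JL map} $f:\R^d\to\R^t$ multiplies its argument by a $t\times d$ matrix of independent $N(0,1/t)$ entries. By the Johnson--Lindenstrauss Lemma~\cite{JL84}, dimension $t=O(\varepsilon^{-2}\log n)$ preserves all distances in $X$, and with them the cost of every partition. Dallal and Krauthgamer~\cite[Theorem~1.2]{DK26} showed that if only the costs are to be preserved, then for $\varepsilon<1/4$ and success probability $4/5$ it is enough to take
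\[
  t=O\bigl(\varepsilon^{-2}(\ddim(X)\log(1/\varepsilon)+\log k+\log\log n)\bigr).
\]

Their proof, the only one we know of, has several layers. It reduces the claim to one cluster that may depend on $f$. It then applies the sparse-subgraph theorem of Makarychev, Makarychev and Razenshteyn~\cite{MMR19} to the graph of distorted pairs in that cluster, and handles the sparse part by averaging over two-step paths. The remaining pairs are rounded to a family of nets, and the rounding is controlled by a ball-expansion lemma of Indyk and Naor~\cite{IN07}. We show that a direct moment calculation can replace these layers.

\subsection{Our Results}

Our main result is a simple proof of the following statement. Logarithms are to base $2$.

\begin{theorem}[Dimension Reduction for Doubling Sets]
\label{thm:ddim}
There is a universal constant $c>0$ with the following property. Suppose that $X\subseteq\R^d$ has $n$ points, that $0<\varepsilon,\delta<1$, and that $f:\R^d\to\R^t$ is a Gaussian JL map with
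\[
  t\ge c\varepsilon^{-2}\bigl(\ddim(X)+\log k+\log\log n+\log(1/\delta)\bigr).
\]
Then with probability at least $1-\delta$,
\begin{equation}
\label{eq:goal}
  \forall\,\text{$k$-partition $\calP$ of $X$},\qquad
  \cost(f(\calP))\in(1\pm\varepsilon)\cost(\calP).
\end{equation}
\end{theorem}

Taking $\delta=1/5$ gives the theorem of Dallal and Krauthgamer, without its factor $\log(1/\varepsilon)$. The terms $\varepsilon^{-2}\ddim(X)$ and $\varepsilon^{-2}\log\log n$ now both match their lower bounds for Gaussian JL maps~\cite[Theorem~3.10]{DK26}.

An easier version of the argument proves their second dimension-reduction result~\cite[Theorem~1.3]{DK26}, and saves the additive $\log(1/\varepsilon)$ that appears there.

\begin{theorem}[Dimension Reduction for Bounded Aspect Ratio]
\label{thm:aspect}
There is a universal constant $c>0$ with the following property. Suppose that $X\subseteq\R^d$ has aspect ratio at most $\Delta$, that $0<\varepsilon,\delta<1$, and that $f:\R^d\to\R^t$ is a Gaussian JL map with $t\ge c\varepsilon^{-2}\log(2k\Delta/\delta)$. Then \eqref{eq:goal} holds with probability at least $1-\delta$.
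\end{theorem}

\subsection{Related Work}

Approximation algorithms for min-sum $k$-clustering have a long history; see \cite{BCR01} and the recent work~\cite{KLRSZ26}. Dimension reduction below the JL bound is known for $k$-means and $k$-median~\cite{MMR19}, and, for doubling inputs, for nearest-neighbor search~\cite{IN07} and clustering with discrete centers~\cite{JKSSY26}.

The closest work is \cite{DK26}, and we keep its geometric idea. The $1$-medians of an optimal partition serve as reference centers, and each pair is charged to the endpoint in the larger optimal cluster. Lemma~\ref{lem:centers} is this charging argument, proved again for completeness. Working at $O(\log n)$ scales around the centers also follows \cite{DK26}, and goes back to \cite{HM04,JKSSY26}.

Our probabilistic tools are short forms of known ones. Summing the error over all pairs at once is the approach to Max-Cut in \cite{LSS09,CJK23}, and the expected excess of a distance over a threshold is used in \cite{MMR19}. Lemma~\ref{lem:chaining} is classical chaining~\cite[Chapter~11]{LT91}, which was applied to random projections in \cite{KM05,IN07}. The polarization step in Lemma~\ref{lem:gaussian} appears in \cite{KN14}. Lemma~\ref{lem:lipschitz} is an easy variant of the increment bounds for $\norm{f(v)}-\norm{v}$ due to Schechtman~\cite{Sch06} and to Liaw, Mehrabian, Plan and Vershynin~\cite{LMPV17}. Our contribution is the way these tools are combined, which we describe next.

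\subsection{Technical Overview}

The \emph{error} of a pair $x,y$ is the absolute difference between $\norm{f(x)-f(y)}$ and $\norm{x-y}$. We allow each pair an error of $O(\varepsilon)\norm{x-y}$, and call anything beyond this its \emph{excess}. We show that the total excess of all $n^2$ pairs is $O(\varepsilon)\OPT$. Since no partition costs less than $\OPT$, this one inequality handles all partitions.

The expected excess of a pair is its length times a factor that is exponentially small in $\varepsilon^2t$. If the total length of all pairs were not much larger than $\OPT$, Markov's inequality would finish the proof. This is what happens for bounded aspect ratio. In general, however, the pairs that join distant clusters are much too long.

We therefore compare a long pair $x,y$ with the pair $x,z$, where $z$ is a point near $y$ taken from a set $C$ of $k$ reference centers. Distances to the centers are all preserved up to a negligible additive term, by chaining and a union bound over $O(k^2\log n)$ shells. This is the only step that involves the doubling dimension or $\log\log n$. Moreover, replacing $y$ by $z$ changes the error by a random amount whose scale is $\varepsilon\norm{y-z}$, however far away $x$ is. In the expected excess, the length of the pair is thus replaced by $\min\{\dist(x,C),\dist(y,C)\}$. These quantities add up to at most $2k\OPT$, and the exponentially small factor absorbs the loss of $2k$.

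\subsection{Conclusions}

The proof uses little about the map. It needs linearity, and the bound $\E\bigl|\norm{f(u)}^2-1\bigr|^p\le(\varepsilon/600)^p$ for all unit vectors $u$ and the one value of $p$ chosen in the proof. Both theorems therefore hold for every random linear map with this JL moment property~\cite{KN14}. The proof also uses little about partitions, as it preserves the total length of every set of pairs whose total length is at least $\OPT$. We do not address the coreset and streaming results of \cite{DK26}.

\section{Preliminaries}

We write $a_+=\max\{a,0\}$, and $\Lp{W}=(\E|W|^p)^{1/p}$ for a real random variable $W$ and an integer $p\ge1$.

\subsection{Moments and Doubling Metrics}

We use Markov's inequality in the following form. For every $\theta\ge0$,
\begin{equation}
\label{eq:markov}
  \Lp{W}\le\theta/2
  \qquad\Longrightarrow\qquad
  \Pr\bigl[|W|>\theta\bigr]\le2^{-p}
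  \quad\text{and}\quad
  \E(|W|-\theta)_+\le2^{-p}\theta .
\end{equation}
This is trivial for $\theta=0$. For $\theta>0$, take expectations in $\mathbf 1_{|W|>\theta}\le(|W|/\theta)^p$ and $(|W|-\theta)_+\le\theta(|W|/\theta)^p$.

\begin{lemma}[Chaining]
\label{lem:chaining}
Let $p\ge4\ddim(X)$, and let $(W_x)_{x\in X}$ be random variables such that $\Lp{W_x-W_y}\le\eta\norm{x-y}$ for all $x,y\in X$. Then for every $S\subseteq X$ and $z\in S$,
\[
  \Bigl\lVert\max_{x\in S}|W_x-W_z|\Bigr\rVert_{L_p}\le5\eta\diam(S).
\]
\end{lemma}

\begin{proof}
We use induction on $|S|$. Let $r=\diam(S)$; the case $r=0$ is trivial. Applying the doubling property twice covers $S$ by $4^{\ddim(X)}$ balls of radius $r/4$. Hence $S$ splits into $m\le4^{\ddim(X)}$ nonempty parts $S_i$ of diameter at most $r/2$, each a proper subset of $S$. Pick $z_i\in S_i$ and set
\[
  V_i=|W_{z_i}-W_z|+\max_{x\in S_i}|W_x-W_{z_i}|.
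\]
By the induction hypothesis, $\Lp{V_i}\le\eta r+5\eta r/2$. The maximum in the lemma is at most $\max_iV_i\le(\sum_iV_i^p)^{1/p}$, so its $L_p$ norm is at most $m^{1/p}\cdot3.5\,\eta r\le\sqrt2\cdot3.5\,\eta r\le5\eta r$.
\end{proof}

\subsection{Gaussian JL Maps}

The one result we quote is the following tail bound~\cite[Lemma~1]{LM00}. If $U$ is a $\chi^2$ variable with $t$ degrees of freedom, then $\Pr[|U-t|\ge2\sqrt{ts}+2s]\le2e^{-s}$ for all $s>0$. We convert it into a moment bound for the symmetric bilinear form
\[
  Q(u,v)=\langle f(u),f(v)\rangle-\langle u,v\rangle .
\]

\begin{lemma}[Gaussian Moments]
\label{lem:gaussian}
If $f:\R^d\to\R^t$ is a Gaussian JL map and $p\le t$, then
\[
  \forall u,v\in\R^d,\qquad \Lp{Q(u,v)}\le7\sqrt{p/t}\,\norm{u}\norm{v}.
\]
\end{lemma}

\begin{proof}
By scaling, assume that $u,v$ are unit vectors. Define $\xi\ge0$ by $|Q(u,u)|=2\sqrt{\xi/t}+2\xi/t$. Since $t\norm{f(u)}^2$ is a $\chi^2$ variable with $t$ degrees of freedom, $\Pr[\xi\ge s]\le2e^{-s}$. Thus $\E\xi^p\le2\,p!\le(2p)^p$, and
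\[
  \Lp{Q(u,u)}\le2\sqrt{2p/t}+4p/t\le7\sqrt{p/t}.
\]
This proves the lemma for two equal vectors. The general case follows from $4Q(u,v)=Q(u+v,u+v)-Q(u-v,u-v)$ and $\norm{u+v}^2+\norm{u-v}^2=4$.
\end{proof}

\section{Dimension Reduction for Min-Sum \texorpdfstring{$k$}{k}-Clustering}

This section proves Theorems~\ref{thm:ddim} and~\ref{thm:aspect}. Fix an optimal partition $\{P_1^*,\ldots,P_k^*\}$, ignoring any empty clusters. Let $f:\R^d\to\R^t$ be a Gaussian JL map, let $p\le t$ be a positive integer to be chosen later, and set
\[
  \eta=21\sqrt{p/t},\qquad\lambda=40\eta,\qquad\tau=\OPT/n^2 .
\]

\subsection{Preliminaries: Error Function and Reference Centers}

For $v\ne0$ let $\hat v=v/\norm{v}$, and let $\hat0=0$. We measure the error of $f$ on a vector $v$ by $Z(v)=Q(\hat v,v)$. Then $Z(0)=0$, and $Z(v)=(\norm{f(v)}^2-\norm{v}^2)/\norm{v}$ for $v\ne0$. Factoring the difference of squares shows that
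\begin{equation}
\label{eq:error}
  \forall x,y\in X,\qquad
  \bigl|\norm{f(x)-f(y)}-\norm{x-y}\bigr|\le|Z(x-y)|.
\end{equation}

\begin{lemma}[Lipschitz Error]
\label{lem:lipschitz}
For all $u,v\in\R^d$, we have $\Lp{Z(u)-Z(v)}\le\eta\norm{u-v}$.
\end{lemma}

\begin{proof}
Substituting $u=\norm{u}\hat u$ and $v=\norm{v}\hat v$ and expanding verifies the identity
\[
  Z(u)-Z(v)=Q(\hat u+\hat v,\,u-v)-(\norm{u}-\norm{v})\,Q(\hat u,\hat v).
\]
By Lemma~\ref{lem:gaussian}, the two terms have $L_p$ norm at most $14\sqrt{p/t}\,\norm{u-v}$ and $7\sqrt{p/t}\,\norm{u-v}$.
\end{proof}

For each $i$, let $c_i$ be a point of $P_i^*$ that minimizes $\sum_{y\in P_i^*}\norm{y-c_i}$. Let $C\subseteq X$ be the set of these at most $k$ \emph{reference centers}. It does not depend on $f$.

\begin{lemma}[Center Charge]
\label{lem:centers}
$\displaystyle\sum_{x,y\in X}\min\{\dist(x,C),\dist(y,C)\}\le2k\OPT$.
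\end{lemma}

\begin{proof}
Consider the pairs in $P_i^*\times P_j^*$, and assume by symmetry that $|P_i^*|\le|P_j^*|$. They contribute at most $|P_j^*|\sum_{y\in P_j^*}\norm{y-c_j}$. This is at most $\cost(P_j^*)$, because $c_j$ is no worse than an average point of $P_j^*$. So in either order of sizes, the contribution is at most $\cost(P_i^*)+\cost(P_j^*)$. Now sum over $i,j\in[k]$.
\end{proof}

\subsection{Upper Bound for Doubling Dimension}

We first control the distances to the reference centers, and then compare every other distance with one of these.

\begin{lemma}[Distances to Centers]
\label{lem:shells}
If $p\ge4\ddim(X)$, then with probability at least $1-2^{-p}\cdot3k^2\log n$,
\begin{equation}
\label{eq:shells}
  \forall x\in X,\ z\in C,\qquad|Z(x-z)|\le\lambda\bigl(\norm{x-z}+\tau\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Fix $z\in C$ and a cluster $P_i^*$. Let $h(x)=\norm{x-z}+\tau$, and let $a$ be the minimum of $h$ on $P_i^*$. Since $\diam(P_i^*)\le\OPT=n^2\tau\le n^2a$, the values of $h$ on $P_i^*$ lie in $[a,(n^2+1)a]$. Hence $P_i^*$ is covered by $\lceil\log(n^2+1)\rceil\le3\log n$ \emph{shells} of the form
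\[
  S=\{x\in P_i^*:\ r\le h(x)\le2r\},\qquad r=a,2a,4a,\ldots
\]
For each shell, $S\cup\{z\}$ has diameter at most $4r$. By Lemma~\ref{lem:lipschitz}, we may apply Lemma~\ref{lem:chaining} to the variables $W_x=Z(x-z)$. As $W_z=0$, this gives
\[
  \Bigl\lVert\max_{x\in S\cup\{z\}}|Z(x-z)|\Bigr\rVert_{L_p}\le20\eta r=\lambda r/2 .
\]
By \eqref{eq:markov}, except with probability $2^{-p}$, every $x\in S$ has $|Z(x-z)|\le\lambda r\le\lambda h(x)$. A union bound over $z$, $i$ and the shells completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ddim}]
Let $p=\lceil4\ddim(X)+\log(5k^2\delta^{-1}\log n)\rceil$. If $c$ is large enough, then $p\le t$ and $5\lambda\le\varepsilon$.

Consider a pair $x,y\in X$, named so that $\dist(y,C)\le\dist(x,C)$. Let $z$ be a point of $C\cup\{x\}$ nearest to $y$, and let $s=\norm{y-z}$. Then
\[
  s\le\norm{x-y}\qquad\text{and}\qquad s\le\min\{\dist(x,C),\dist(y,C)\}.
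\]
Define the excess of the pair, for both of its orderings, by
\[
  e(x,y)=\bigl(|Z(x-y)-Z(x-z)|-\lambda s\bigr)_+ .
\]
Lemma~\ref{lem:lipschitz} gives $\Lp{Z(x-y)-Z(x-z)}\le\lambda s/2$, so $\E e(x,y)\le2^{-p}\lambda s$ by \eqref{eq:markov}. By Lemma~\ref{lem:centers}, the total excess has expectation at most $2^{-p}\cdot2k\lambda\OPT$. Therefore, except with probability $2^{-p}\cdot2k$,
\begin{equation}
\label{eq:excess}
  \sum_{x,y\in X}e(x,y)\le\lambda\OPT .
\end{equation}
By Lemma~\ref{lem:shells} and the choice of $p$, both \eqref{eq:shells} and \eqref{eq:excess} hold with probability at least $1-\delta$. Assume from now on that they do.

For each pair $x,y$ with its point $z$, we have $|Z(x-z)|\le\lambda(\norm{x-z}+\tau)$. Indeed, this is \eqref{eq:shells} if $z\in C$, and it is trivial if $z=x$. Using \eqref{eq:error} and $\norm{x-z}\le\norm{x-y}+s$, we get
\[
  \bigl|\norm{f(x)-f(y)}-\norm{x-y}\bigr|
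  \le|Z(x-z)|+\lambda s+e(x,y)
  \le3\lambda\norm{x-y}+\lambda\tau+e(x,y).
\]
Now let $\calP$ be any $k$-partition, and sum this inequality over the at most $n^2$ pairs inside its clusters. By \eqref{eq:excess} and $n^2\tau=\OPT\le\cost(\calP)$,
\[
  \bigl|\cost(f(\calP))-\cost(\calP)\bigr|
  \le3\lambda\cost(\calP)+\lambda n^2\tau+\lambda\OPT
  \le5\lambda\cost(\calP)\le\varepsilon\cost(\calP).\qedhere
\]
\end{proof}

\subsection{Upper Bound for Aspect Ratio}

Here no centers are needed. As in \cite[Lemma~3.9]{DK26}, the aspect ratio lets us compare the total length of all pairs with $\OPT$.

\begin{proof}[Proof of Theorem~\ref{thm:aspect}]
Let $p=\lceil\log(4k^2\Delta/\delta)\rceil$. If $c$ is large enough, then $p\le t$ and $2\lambda\le\varepsilon$. Lemma~\ref{lem:lipschitz} with $v=0$ gives $\Lp{Z(x-y)}\le\lambda\norm{x-y}/2$ for all $x,y\in X$. If $n<2k$, then by \eqref{eq:markov}, \eqref{eq:error} and a union bound, all distances are preserved within factor $1\pm\lambda$ except with probability $4k^22^{-p}\le\delta$, and we are done.

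Suppose that $n\ge2k$, and scale $X$ so that its smallest distance is $1$. By Cauchy--Schwarz,
\[
  \OPT\ge\sum_i|P_i^*|\,(|P_i^*|-1)\ge\frac{n^2}{k}-n\ge\frac{n^2}{2k},
\]
and hence $\sum_{x,y\in X}\norm{x-y}\le n^2\Delta\le2k\Delta\OPT$. This time let $e(x,y)=(|Z(x-y)|-\lambda\norm{x-y})_+$. By \eqref{eq:markov}, the total excess has expectation at most $2^{-p}\cdot2k\Delta\lambda\OPT$, so \eqref{eq:excess} holds except with probability $2^{-p}\cdot2k\Delta\le\delta$. When it holds, summing \eqref{eq:error} inside the clusters of any $k$-partition $\calP$ gives
\[
  \bigl|\cost(f(\calP))-\cost(\calP)\bigr|\le\lambda\cost(\calP)+\lambda\OPT\le\varepsilon\cost(\calP).\qedhere
\]
\end{proof}

\section{AI Disclosure}

This paper, including its proofs, was written by an AI system (Claude, Anthropic).

\end{document}
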